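\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Gn}{\mathbb{G}_n}

\begin{document}

\begin{center}
{\large\bf ESTIMATING MEAN SURVIVAL TIME WITHOUT TRUNCATION:\\
SHARP CONDITIONS FOR CONSISTENCY AND NORMALITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT. The intercept of a censored linear model is estimated by the Kaplan-Meier mean of the residuals. Ding and Nan proved strong consistency when the curve is cut off at a risk fraction $h_n=n^{-\varepsilon}$, $\varepsilon\le 1/8$, and the slope error is at most $h_n^3$. They left the asymptotic distribution open. We prove strong consistency for every $h_n\to0$, including the case of no truncation, when the slope error is $O(h_n^{1/2})$, and show that this order cannot be enlarged. The errors need only a finite mean, and the censoring is arbitrary subject to identifiability. With a root-$n$ consistent slope, we obtain a convergence rate for the untruncated estimator, and necessary and sufficient tail conditions for its asymptotically normal linear expansion. For normal errors and covariates with finite follow-up, the root-$n$ rate holds when the covariates explain more than half of the variance and fails when they explain less.}

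\section{Introduction}

In the linear model for right censored data, the mean survival time of a subject is an intercept plus a linear function of the covariates. Rank methods estimate the slope at the usual rate (Tsiatis, 1990; Ying, 1993; Jin et al., 2003). The intercept is harder, because it depends on the entire right tail of the error distribution. Its standard estimator, due to Buckley and James (1979), is the mean of the Kaplan-Meier curve of the residuals.

When the slope is known, this is a one-sample problem. Susarla and Van Ryzin (1980) studied a truncated Kaplan-Meier mean, and Stute and Wang (1993) proved the strong law for Kaplan-Meier integrals. Gill (1983) obtained asymptotic normality on the whole line by martingale methods; see also Stute (1995) and Akritas (2000). These results do not apply at an estimated slope, where residual failure and censoring times are dependent.

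Lai and Ying (1991) handled an estimated slope when covariates and failure times are bounded. Wang et al. (2008) conjectured that an unbounded covariate can compensate for a finite follow-up, and Ding and Nan (2015, Theorem 2.2) proved this for a truncated estimator. Theirs is the closest result to ours. It cuts the curve off once the fraction at risk falls to $n^{-\varepsilon}$, with $\varepsilon\le1/8$, so the risk set at the cut-off has size of order at least $n^{7/8}$. They report asymptotic normality for a trimmed mean, and state that the limit law of the intercept estimator is unknown. Borrowing tail information across covariate values also appears in Van Keilegom and Akritas (1999). In binary response models, the dependence of the rate on covariate tails was studied by Khan and Tamer (2010) and Tan and Zhang (2018).

In this article we determine exactly how accurate the slope must be for each amount of truncation, down to none. We show that smoothness of the error distribution cannot simply be dropped, but that a small modification of the estimator makes it unnecessary. We then derive the asymptotic distribution of the untruncated estimator under the same tail conditions that are needed when the slope is known.

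Section 2 states the results for the intercept. Section 3 shows that the Gehan estimator of the slope is accurate enough for them. Section 4 treats an example, Section 5 lists what remains open, and Section 6 contains the proofs.

\section{Intercept estimation}

Let
\begin{equation}
T_i=X_i'\beta_0+e_i,\qquad Ee_i=\alpha_0,\qquad i=1,\dots,n,
\end{equation}
where $X_i\in\mathbb R^d$. We observe $X_i$, $Y_i=T_i\wedge C_i$ and $\Delta_i=1(T_i\le C_i)$. The triples $(X_i,C_i,e_i)$ are i.i.d., and $e$ is independent of $(X,C)$. We write $\Pn$ for the empirical measure and $\Gn=n^{1/2}(\Pn-P)$.

Let $F$ be the distribution function of $e$, assumed continuous throughout, with upper endpoint $\tau_F\le\infty$. Put $S=1-F$ and $\Lambda=-\log S$, and let $f$ and $\lambda$ be the density and hazard when they exist. Define
\[
D=C-X'\beta_0,\quad Z=e\wedge D,\quad G(t)=P(D\ge t),\quad H=SG,\quad \mu(t)=\int_t^\infty S(s)\,ds .
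\]
For a slope $\beta=\beta_0+b$, the residuals are $Z_i^b=Y_i-X_i'\beta=Z_i-b'X_i$, and the number at risk is $R_b(t)=\#\{i\le n:Z_i^b\ge t\}$. Order the residuals increasingly, resolving ties by putting failures first and then by index. Let the rank $r_i^b$ be the number of subjects at or after subject $i$. The Kaplan-Meier and Nelson-Aalen estimators are
\[
\hat S_b(t)=1-\hat F_b(t)=\prod_{i:Z_i^b\le t}\Bigl(1-\frac{\Delta_i}{r_i^b}\Bigr),\qquad
\hat\Lambda_b(t)=\sum_{i:Z_i^b\le t}\frac{\Delta_i}{r_i^b}.
\]
Let $1/n\le h_n\le1$ and $h_n\to0$. Placing all remaining mass at $\tau_b=\sup\{t:R_b(t)\ge nh_n\}$ and taking the mean gives
\begin{equation}\label{eq:est}
\hat\alpha_n(\beta)=\tau_b-\int_{-\infty}^{\tau_b}\hat F_b(t)\,dt
=\alpha_0+\int_{-\infty}^{\tau_b}(\hat S_b-S)\,dt-\mu(\tau_b).
\end{equation}
For $h_n=1/n$, $\tau_b$ is the largest residual and (\ref{eq:est}) is the usual, untruncated, Buckley-James intercept.

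We use the following conditions, in which $p\ge1$ is fixed.
\begin{enumerate}
\item[] {\em Condition 1.} $E|X|^p<\infty$.
\item[] {\em Condition 2.} The function $S^{1/p}$ is Lipschitz.
\item[] {\em Condition 3.} $G(t)>0$ for every $t<\tau_F$.
\item[] {\em Condition 4.} $E|e|<\infty$.
\item[] {\em Condition 5.} $Ee^2<\infty$, $f$ is absolutely continuous, and $I_f=\int\dot f^2/f<\infty$.
\end{enumerate}

For $p=1$, Condition 2 says that $f$ is bounded. For $p=2$ it follows from $I_f<\infty$, since $f(t)^2=(\int_t^\infty\dot f)^2\le I_fS(t)$. It holds for every $p$ if the errors are normal or have bounded hazard. Ding and Nan assume $E|X|^2<\infty$ and Condition 5, so their setting corresponds to $p=2$. They also require a bounded conditional density for $C$, which excludes an atom at the end of follow-up. We make no such assumption.

Condition 3 is necessary for identification: if $G(t)=0<S(t)$, the mass of $F$ beyond $t$ can be moved further right without changing the law of the data. It holds if $X'\beta_0$ is unbounded below and $C$ is either independent of $X$ or bounded below. Unbounded covariates enter the proof of Ding and Nan only through this positivity. Some proviso on $C$ is implicit there, as the case of bounded $C-X'\beta_0$ shows.

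\subsection{Strong consistency}

\begin{thm}\label{thm:1}
Suppose Conditions 1-4 hold and $\rho_n=O(h_n^{1/p})$. Put $\bar\tau_n=\sup_{|b|\le\rho_n}\tau_b$. Then with probability 1,
\begin{equation}\label{eq:L1}
\sup_{|b|\le\rho_n}\int_{-\infty}^{\bar\tau_n}|\hat F_b-F|\,dt\to0
\end{equation}
and
\begin{equation}\label{eq:cons}
\sup_{|\beta-\beta_0|\le\rho_n}|\hat\alpha_n(\beta)-\alpha_0|\to0 .
\end{equation}
\end{thm}

The proof also covers a common cut-off anywhere between $\inf_b\tau_b$ and $\bar\tau_n$, and the use of $R_b(Z_i^b)$ in place of $r_i^b$ at ties. It therefore applies to the estimator of Ding and Nan. For $p=2$ it extends their range $0<\varepsilon\le1/8$ to $0<\varepsilon\le1$ and their radius $n^{-3\varepsilon}$ to $n^{-\varepsilon/2}$. The next theorem shows that the radius is now optimal.

\begin{thm}\label{thm:2}
Let $h_n$ be as above and let $\rho_n>0$. In each of the following cases there are $n_j\to\infty$ and nonrandom $\beta_j\to\beta_0$, with $|\beta_j-\beta_0|\le\rho_{n_j}$, such that $\hat\alpha_{n_j}(\beta_j)\to\infty$ in probability.

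(1) If $\limsup\rho_n/h_n^{1/p}=\infty$, this happens in a model satisfying Conditions 1-5, with logistic errors, $C$ uniform on $(0,1)$ and independent of $X$, and $X$ having a positive density on $\mathbb R^2$.

(2) However fast $\rho_n$ decreases, it happens in a model with $d=1$ and $C=0$ in which $F$ has a density, $X$ and $e$ have all moments, and Condition 3 holds.
\end{thm}

In part (2), an arbitrarily small slope error moves censored residuals to the right of failures. This can be prevented. Let $\tilde\alpha_n(\beta)$ be the untruncated estimator computed from the shifted residuals
\[
Y_i-X_i'\beta+(2\Delta_i-1)\rho_n|X_i| .
\]

\begin{thm}\label{thm:3}
Suppose Conditions 1, 3 and 4 hold and $\rho_n=O(n^{-1/p})$. Then (\ref{eq:cons}) holds with probability 1 for $\tilde\alpha_n$.
\end{thm}

\subsection{Convergence rate and asymptotic normality}

Let $M(t)=\Delta1(Z\le t)-\Lambda(Z\wedge t)$ and $\bar x(t)=E(X\mid D\ge t)$. With integrals over $(-\infty,\tau_F)$ unless indicated, define
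\[
\nu_n=\int_{\alpha_0}^{\tau_F}\frac{S\,dt}{(1+nH)^{1/2}},\quad
\sigma^2=\int\frac{\mu^2}{H}\,d\Lambda,\quad
\psi=-\int\frac{\mu}{H}\,dM,\quad
\kappa=\int\mu\dot\lambda\bar x\,dt .
\]

\begin{thm}\label{thm:4}
Suppose Conditions 1-5 hold with some $p>2$. Let $h_n=1/n$, fix $K>0$, and take suprema over $|\beta-\beta_0|\le Kn^{-1/2}$.

(1) We have $\sup_\beta|\hat\alpha_n(\beta)-\alpha_0|=O_p(\nu_n)$.

(2) If $\sigma^2<\infty$, then $\kappa$ is finite, $\psi$ has mean $0$ and variance $\sigma^2$, and
\begin{equation}\label{eq:exp}
\sup_\beta\bigl|n^{1/2}\{\hat\alpha_n(\beta)-\alpha_0+\kappa'(\beta-\beta_0)\}-\Gn\psi\bigr|=o_p(1)
\end{equation}
holds if and only if
\begin{equation}\label{eq:bias}
\mu(t)^2/H(t)\to0\quad\mbox{as }t\uparrow\tau_F .
\end{equation}

(3) If $\sigma^2=\infty$, there is no regular root-$n$ estimator of $\alpha_0$, even when $\beta_0$ is known.
\end{thm}

The conditions in part (2) are the variance and tail-bias conditions of the one-sample theory (Gill, 1983). What is new is that the expansion is uniform in $\beta$ with no further condition on the censoring, so that any root-$n$ consistent slope may be inserted. Part (3) is the standard information bound (cf. van der Vaart, 1991), included for completeness.

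\section{Slope estimation}

Let $\hat\beta_n$ be the Gehan estimator, a minimizer of the convex function
\[
\sum_{i\ne j}\Delta_i\{Y_j-Y_i-(X_j-X_i)'\beta\}_+ .
\]
Its asymptotic normality is well known under various conditions (Fygenson and Ritov, 1994; Honor\'e and Powell, 1994; Jin et al., 2003). For an almost sure rate, Ding and Nan assume exponential covariate tails. The following version matches our conditions.

\begin{proposition}\label{prop}
Suppose $E|X|^2<\infty$, $P(\Delta=1)>0$, and ${\rm var}(X\mid\Delta=1)$ is nonsingular.

(1) The error $\hat\beta_n-\beta_0$ is $O_p(n^{-1/2})$, and is $O(n^{-1/2}\log^2n)$ almost surely.

(2) Under Condition 5, $n^{1/2}(\hat\beta_n-\beta_0)=\Gn\varphi+o_p(1)$, where
\[
\varphi=-2A^{-1}\int H(X-\bar x)\,dM,\qquad
A=E\Bigl\{(X_2-X_1)^{\otimes2}\int_{-\infty}^{D_1\wedge D_2}(\dot fS+f^2)\,dt\Bigr\}.
\]
\end{proposition}

Assume the hypotheses of the proposition. Under Conditions 1-4, the untruncated estimator $\hat\alpha_n(\hat\beta_n)$ is consistent if $p=2$ and strongly consistent if $p>2$. For $p>2$ and $\rho_n=n^{-1/p}$, the estimator $\tilde\alpha_n(\hat\beta_n)$ is strongly consistent without Condition 2.

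Since $E\{(X-\bar x(t))1(Z\ge t)\}=0$, the variables $\psi$ and $\varphi$ are uncorrelated. Whenever (\ref{eq:exp}) holds, the estimated mean survival time at a covariate value $x$ therefore satisfies
\begin{equation}\label{eq:clt}
n^{1/2}\{\hat\alpha_n(\hat\beta_n)+x'\hat\beta_n-\alpha_0-x'\beta_0\}
\to_d N\bigl(0,\ \sigma^2+(x-\kappa)'{\rm var}(\varphi)(x-\kappa)\bigr).
\end{equation}

\section{An example}

Let $X$ be nondegenerate normal with ${\rm var}(X'\beta_0)=v^2>0$, and let $C$ be bounded above and independent of $X$. Then $\log G(t)\sim-t^2/(2v^2)$ as $t\to\infty$.

Suppose $e$ is normal with variance $s^2$, and let $q=v^2/(v^2+s^2)$ be the proportion of variance explained. Both $S$ and $\mu$ equal $H^{q+o(1)}$ in the right tail. If $q>1/2$, then $\sigma^2<\infty$ and (\ref{eq:bias}) holds, so (\ref{eq:clt}) is valid however short the follow-up.

If $q<1/2$, then $\sigma^2=\infty$ and $\nu_n=n^{-q+o(1)}$. No estimator improves this exponent uniformly over hazards between $\lambda$ and $2\lambda$. Indeed, double the hazard beyond the point $t$ where $H(t)=1/(n\log n)$. The law of the sample changes by at most $1/\log n$ in total variation, while $\alpha_0$ changes by $\{1/2+o(1)\}\mu(t)=n^{-q+o(1)}$.

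For logistic or Laplace errors, $\sigma^2=\infty$ for every $v$. The untruncated estimator is still strongly consistent, but regular root-$n$ estimation is impossible.

\section{Concluding remarks}

Consistent estimation of the mean survival time is governed by the support of the residual censoring time, through Condition 3. Root-$n$ estimation is governed by its tail, through $\sigma^2$ and (\ref{eq:bias}). Under our moment and smoothness conditions, estimating the slope changes neither requirement.

When $\sigma^2=\infty$ or (\ref{eq:bias}) fails, we obtain a rate but not a limit law. We also do not know whether Theorem \ref{thm:4} holds at $p=2$.

\section{Proofs of technical results}

The letter $c$ denotes positive constants that may change from line to line. Ranks are distinct, and $0\le-\log(1-x)-x\le x^2$ for $0\le x\le1/2$. Hence, if $R_b(t+)\ge1$,
\begin{equation}\label{eq:log}
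0\le-\log\hat S_b(t)-\hat\Lambda_b(t)\le1/R_b(t+).
\end{equation}
The bound $\hat S_b\le\exp(-\hat\Lambda_b)$ always holds.

\subsection{Technical lemmas}

Under Condition 2, let $L\ge1$ be a Lipschitz constant of $S^{1/p}$. We measure displacements of residuals on the scale
\[
\Gamma(t)=pL\int_{\alpha_0}^tS(s)^{-1/p}\,ds,\qquad t<\tau_F,
\]
and we put $\xi=2|X|\dot\Gamma(e)$.

\begin{lem}\label{lem:1}
Under Conditions 1, 2 and 4, $\Gamma$ maps $(-\infty,\tau_F)$ onto $\mathbb R$, $\dot\Gamma$ is nondecreasing, $\dot\Gamma\ge\max\{1,\lambda,S/(2\mu)\}$, and $P(\xi>x)\le cx^{-p}$. If $\rho\xi\le\epsilon\le1$, then $|\Gamma(s+u)-\Gamma(s)|\le\epsilon$ for all $s\le e$ and $|u|\le\rho|X|$.
\end{lem}

\begin{proof}
If $\tau_F<\infty$, then $S(t)^{1/p}\le L(\tau_F-t)$, so $\Gamma$ is onto in all cases. Condition 2 gives $\lambda\le pLS^{-1/p}$ and
\[
\mu(t)\ge\int_0^\infty\{S(t)^{1/p}-Lu\}_+^p\,du=\frac{S(t)^{1+1/p}}{(p+1)L}.
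\]
The tail bound holds because $S(e)$ is uniform and independent of $X$. Finally, $|u|\le\epsilon/\{2\dot\Gamma(s)\}\le S(s)^{1/p}/(2L)$, so $\dot\Gamma\le2\dot\Gamma(s)$ between $s$ and $s+u$.
\end{proof}

\begin{lem}\label{lem:2}
Under Conditions 3 and 4, the following holds with probability 1. For every array $z_{ni}$ with $n^{-1}\sum_i|z_{ni}-Z_i|\to0$, the Kaplan-Meier estimator $\tilde F$ and the number at risk $\tilde R$ of the data $(z_{ni},\Delta_i)$ satisfy
\[
\liminf\tilde R(t)/n>0\quad(t<\tau_F),\qquad \int_{-\infty}^y|\tilde F-F|\,dt\to0\quad(y<\infty).
\]
\end{lem}

\begin{proof}
Almost surely the empirical law of $(Z_i,\Delta_i)$ converges weakly, and then that of $(z_{ni},\Delta_i)$ has the same limit. Thus $\liminf\tilde R(t+)/n\ge H(t+)>0$. Moreover, $\tilde R(s_n)/n$ and $\tilde R(s_n+)/n$ tend to $H(s)$ whenever $s_n$ tends to a continuity point $s$ of $H$.

The law of $Z$ on $\{\Delta=1\}$ is the atomless measure $H\,d\Lambda$. By the extended continuous mapping theorem, the Nelson-Aalen estimator tends to $\Lambda(t)$ for each $t<\tau_F$. By (\ref{eq:log}) and monotonicity, $\tilde F\to F$ everywhere, which handles bounded intervals. For integers $m>-\alpha_0$,
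\[
\limsup_n\int_{-\infty}^{-m}\tilde F\,dt\le\limsup_n\frac{\sum_i\Delta_i(-m-z_{ni})_+}{\tilde R(\alpha_0)}\le\frac{E(-m-e)_+}{H(\alpha_0+)},
\]
and this tends to $0$ as $m\to\infty$.
\end{proof}

The next lemma is the main step toward consistency. It bounds $\hat S_b$ by a multiple of $S$, for all slopes and sample sizes at once.

\begin{lem}\label{lem:3}
Assume Conditions 1-4 and fix $K\ge0$. There is a constant $c$ such that, for all $s<\tau_F$ and all $x$, with $h=H(s)$,
\[
P\Bigl\{\exists\,n\ge1/h:\ \max_{i\le n}Z_i\ge x,\ \sup_{|b|\le Kh^{1/p}}\hat S_b(s+1)>cS(s)\Bigr\}\le\frac{cH(x)}{h}.
\]
For $K=0$, Condition 2 is not needed.
\end{lem}

\begin{proof}
Put $\rho=Kh^{1/p}$, and take $\xi=0$ if $K=0$. For $j\ge1$ let $\epsilon_j=j^{-2/p}$ and $w_j=\inf\{t:H(t)\le j^3h\}\ge-\infty$. Then $P(Z>w_j)\le j^3h$, and $P(\rho\xi>\epsilon_j)\le c_1j^2h$ by Lemma \ref{lem:1}. Define
\begin{align*}
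A_j&=\{Z>w_j\}\cup\{\rho\xi>\epsilon_j\},\\
E_j&=\{\Delta=1,\ Z\le s,\ \Lambda(Z)>\Lambda(w_j)+2\epsilon_j,\ \rho\xi\le\epsilon_j\},\\
q_j&=h\{j^3+(c_1+2)j^2\},\qquad \phi=\sum_j(q_j^{-1}-q_{j+1}^{-1})1_{E_j}.
\end{align*}
Let $|b|\le\rho$. If subject $i$ is in $E_j$ and subject $l$ is not in $A_j$, Lemma \ref{lem:1} gives
\[
\Lambda(Z_l^b)\le\Lambda(w_j)+\epsilon_j<\Lambda(Z_i^b),\qquad Z_i^b\le s+1 .
\]
Hence $r_i^b\le R_b(Z_i^b)\le n\Pn A_j$. Also $\phi\le1/q_j$ at a subject for which $j$ is the first index with $E_j$ occurring. It follows that
\begin{equation}\label{eq:minor}
\Pn A_j\le q_j\mbox{ for all }j\quad\Longrightarrow\quad\inf_{|b|\le\rho}\hat\Lambda_b(s+1)\ge\Pn\phi .
\end{equation}

We next show that $P\phi\ge\Lambda(s)-c$. Define $\phi_0\ge\phi$ by replacing $E_j$ with $E_j^0=\{\Delta=1,\ w_j<Z\le s\}$. We have $P(E_j^0\setminus E_j)\le2\epsilon_jj^3h+c_1j^2h$ and $q_j^{-1}-q_{j+1}^{-1}\le c/(hj^4)$. Therefore
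\[
P\phi_0-P\phi\le c\sum_j(\epsilon_j/j+j^{-2})\le c .
\]
Almost surely on $\{\Delta=1,Z\le s\}$, $\phi_0=1/q_J$ with $J=\lceil\{H(Z)/h\}^{1/3}\rceil$. On this event, then,
\[
0\le1/H(Z)-\phi_0\le ch^{1/3}H(Z)^{-4/3}.
\]
Since $P\{H(Z)\le u\}\le u$, for $a>1$ we have
\[
E\{1(Z\le s)H(Z)^{-a}\}\le\int_0^1(u\vee h)^{-a}\,du\le\frac{a}{a-1}h^{1-a}.
\]
As $E\{\Delta1(Z\le s)/H(Z)\}=\Lambda(s)$, we obtain
\[
P\phi\ge\Lambda(s)-c,\qquad P\phi^2\le2/h,\qquad 0\le\phi\le1/h .
\]

Let $\mathcal E_m$ be the event that, for some $n\ge m$, either $|(\Pn-P)\phi|>1$ or $|(\Pn-P)A_j|>j^2h$ for some $j$. If $0\le g\le1$, $Pg^2\le v$ and $mv\ge1$, Doob's inequality for reverse martingales gives
\[
P\Bigl\{\sup_{n\ge m}|(\Pn-P)g|>a\Bigr\}\le\frac{E|(\mathbb P_m-P)g|^4}{a^4}\le\frac{4v^2}{m^2a^4}.
\]
Apply this to $h\phi$ with $v=2h$, and to $1_{A_j}$ with $v=(1+c_1)j^3h$. Summing over $j$ yields $P(\mathcal E_m)\le c\min\{1,(mh)^{-2}\}$.

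Let $\mathcal E_i^*$ be the event $\mathcal E_i$ for the sequence in which subject $i$ is replaced by an independent copy. It is independent of $Z_i$. For $n\ge1/h$, the replacement changes $\Pn\phi$ by at most $1$ and each $\Pn A_j$ by at most $h$. Outside $\mathcal E_i^*$, (\ref{eq:minor}) thus gives $\hat S_b(s+1)\le\exp(2-P\phi)\le cS(s)$ for all $n\ge i\vee h^{-1}$ and $|b|\le\rho$. The probability in the lemma is therefore at most
\[
\sum_iP(Z_i\ge x)P(\mathcal E_i^*)\le cH(x)/h.\qedhere
\]
\end{proof}

The last lemma is used for Theorem \ref{thm:4}, whose hypotheses we assume for the rest of this subsection. Put $\mathcal B_n=\{b:|b|\le Kn^{-1/2}\}$ and $\eta_i=Kn^{-1/2}|X_i|$. Fix $0<\theta<1/2-1/p$, and let
\[
\delta=n^{-\theta},\qquad t^{[a]}=\Gamma^{-1}\{\Gamma(t)+a\delta\}.
\]
By Lemma \ref{lem:1}, replacing $t$ with $t^{[a]}$ changes $S$, $\mu$ and $\dot\Gamma$ by factors $1+O(\delta)$, uniformly in $t$. Also $Kn^{-1/2}\max_i\xi_i\le\delta$ with probability tending to 1, and then
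\begin{equation}\label{eq:move}
s^{[-1]}\le s+u\le s^{[1]}\quad\mbox{for all }i\le n,\ s\le Z_i,\ |u|\le\eta_i .
\end{equation}
In particular $R_0(t^{[1]})\le R_b(t)\le R_0(t^{[-1]})$ for $b\in\mathcal B_n$. Define
\[
\tilde\Lambda_b(t)=\int_{-\infty}^t\frac{\sum_i1(Z_i^b\ge s)\lambda(s+b'X_i)}{R_b(s)\vee1}\,ds,\qquad V_b=\hat\Lambda_b-\tilde\Lambda_b .
\]

\begin{lem}\label{lem:4}
There is a constant $c$ such that, with probability tending to 1,
\[
|V_b(t)-V_0(t)|\le c(k^{-1}+n^{-\theta/5}k^{-1/2})
\]
for all $b\in\mathcal B_n$, all $t<\tau_F$ with $|t|\le n$, and all $1\le k\le R_0(t^{[2]})$.
\end{lem}

\begin{proof}
We may assume $\max_i|X_i|\le n^{1/p}$. Replace $D_i$ by its minimum with $\sup\{s:\dot\Gamma(s)\le n\wedge(\delta/2\eta_i)\}$, which depends only on $X_i$. With probability tending to 1 this changes no observation. Afterwards (\ref{eq:move}) holds surely, and $\lambda(s)\le n$ for $s\le Z_i$. We condition on all the $(X_i,D_i)$.

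{\em Fixed $b$, $t$ and integer $k$.} The processes $M_i(s+b'X_i)$ are orthogonal martingales for the history of the residuals $Z^b$. Put $w_b=1/(R_b\vee k)$ and
\[
I_b=\sum_i\int_{-\infty}^tw_b(s)\,dM_i(s+b'X_i),\qquad I^*=\sum_i\int_{-\infty}^tw_0(s^{[-2]})\,dM_i(s).
\]
Then $I_b=V_b(t)$ almost surely on $\{R_b(t)\ge k\}$, and $I^*$ does not depend on $b$. With $s_i=s+b'X_i$, we have $I_b-I^*=\sum_i\int g_i(s)\,dM_i(s_i)$, where
\[
g_i(s)=1(Z_i^b\ge s)\{w_b(s)1(s\le t)-w_0(s_i^{[-2]})1(s_i\le t)\}.
\]
While $i$ is at risk, $s^{[-3]}\le s_i^{[-2]}\le s^{[-1]}$. Any subject with $Z_j<s^{[-1]}$ has $Z_j^b<s$, and so has already been observed. Hence $g_i$ is predictable; this is the purpose of the delay in $I^*$. Furthermore $w_b(s^{[-4]})\le w_0(s_i^{[-2]})\le w_b(s)$. Thus $|g_i|\le w_b\le1/k$ and
\[
\sum_ig_i(s)^2\le w_b(s)-w_b(s^{[-4]})+k^{-1}1(t^{[-1]}\le s\le t^{[1]}).
\]
The intensities are at most $2\dot\Gamma(s)$, and $w_b$ is nondecreasing with values in $[0,1/k]$. Integrating with respect to $\Gamma$, we find that $k(I_b-I^*)$ has predictable variation at most $v=12k\delta$. Its jumps are at most 1. Bennett's inequality for martingales (Shorack and Wellner, 1986, Appendix B) gives
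\[
P\{k|I_b-I^*|\ge x\}\le2\exp\{x-(x+v)\log(1+x/v)\}.
\]
Take $x=c+n^{-\theta/5}k^{1/2}$. If $k\le n^{\theta/2}$, then $v\le12n^{-\theta/2}$, and the bound is below any prescribed power of $1/n$ when $c$ is large. If $k>n^{\theta/2}$, the same is true because $x\ge n^{\theta/20}$ and $x^2/v\ge n^{3\theta/5}/12$.

Apply this at $b$ and at $0$. A union bound proves the lemma for all $k\le n$ and all $(b,t)$ in a product net of mesh $n^{-6}$ that includes $b=0$ and has $O(n^{6d+7})$ points.

{\em Passage from the net.} Given $(b,t)$, take a neighbouring net point $(b_*,t_*)$ with $t_*\le t$, and with $b_*=0$ if $b=0$. All differences $Z_i^b-Z_j^b$ and $Z_i^b-t$ change by less than $n^{-5}$. Write
\[
\tilde\Lambda_b(t)=\sum_i\int_{-\infty}^{Z_i}\frac{1(s-b'X_i\le t)\lambda(s)}{R_b(s-b'X_i)}\,ds .
\]
Each integrand lies in $[0,n]$ and changes only on a set of length $O(n^{-4})$. So $\tilde\Lambda_b(t)$ changes by $O(n^{-2})$.

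Each term of $\hat\Lambda_b(t)$ or $\hat\Lambda_{b_*}(t_*)$ is at most $1/k$. Term $i$ can change only if $e_i^*=e_i-b_*'X_i$ is within $n^{-5}$ of $t_*$, of some $D_j-b_*'X_j$, or of some $e_j^*$ with $j\ne i$. Call $i$ a hit if this holds with the last possibility restricted to $j<i$. Given $e_1,\dots,e_{i-1}$, a hit has probability $O(n^{-4})$, since $f$ is bounded. So $2d+3$ or more hits have probability $O(n^{-6d-9})$, and with probability tending to 1 this occurs at no net point.

The remaining indices whose terms can change have values $e_i^*$ more than $n^{-5}$ apart, each within $n^{-5}$ of a hit. There are at most two of them per hit. Hence $\hat\Lambda_b(t)$ changes by at most $3(2d+3)/k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

We claim that almost surely
\begin{equation}\label{eq:tail}
\lim_{y\to\infty}\limsup_n\sup_{|b|\le\rho_n}\int_y^{y\vee\bar\tau_n}\hat S_b\,dt=0 .
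\end{equation}
Lemma \ref{lem:2} applies along every sequence $|b_n|\le\rho_n$, so the claim gives (\ref{eq:L1}). The same lemma gives $\liminf_n\inf_b\tau_b\ge\tau_F$. Hence $\sup_b\mu(\tau_b)\to0$, and (\ref{eq:cons}) follows from (\ref{eq:est}).

To prove the claim, let $\rho_n\le Kh_n^{1/p}$. Almost surely,
\[
\#\{i\le n:\rho_n|X_i|>1\}\le\rho_n^p\sum_{i\le n}|X_i|^p1(\rho_n|X_i|>1)=o(nh_n).
\]
Hence $R_0(\bar\tau_n-1)\ge nh_n/2$ for all large $n$.

Fix $\epsilon>0$. Choose $s_l$ with $S(s_l)=2^{-l}$, and put $x_l=\epsilon2^l$. By Condition 4, $s_l\le x_l$ for large $l$. For such $l$ we have $H(x_l)/H(s_l)\le2^lS(\epsilon2^l)$, which is summable, again by Condition 4. The maximal inequality for the reverse martingale $R_0(x_l)/n$ gives
\[
P\Bigl\{\sup_nR_0(x_l)/n\ge H(s_l)/2\Bigr\}\le2H(x_l)/H(s_l).
\]
By the Borel-Cantelli lemma, there is almost surely an $l_0$ such that, for $l\ge l_0$, we have $s_l\le x_l$ and neither this event nor the event of Lemma \ref{lem:3} with $(s,x)=(s_l,x_l)$ occurs.

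Let $n$ be large, $l\ge l_0$ and $\bar\tau_n\ge x_l+1$. Then $h_n/2\le R_0(x_l)/n<H(s_l)/2$. This implies $n>1/H(s_l)$, $\rho_n\le KH(s_l)^{1/p}$ and $\max_iZ_i\ge x_l$. Consequently
\[
\sup_{|b|\le\rho_n}\hat S_b(s_l+1)\le c2^{-l}.
\]
Take $m\ge l_0$ and $y=x_m+1$. If $\bar\tau_n\ge y$, let $l^*\ge m$ be the largest $l$ with $\bar\tau_n\ge x_l+1$. By monotonicity,
\begin{align*}
\int_y^{\bar\tau_n}\hat S_b\,dt&\le c\sum_{m\le l<l^*}2^{-l}(s_{l+1}-s_l)+c2^{-l^*}(x_{l^*+1}-s_{l^*})\\
&\le2c\mu(s_m)+2c\epsilon+c2^{-m}|s_1| .
\end{align*}
The constant $c$ does not depend on $\epsilon$. Letting $m\to\infty$ and then $\epsilon\to0$ proves (\ref{eq:tail}). \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:2}}

In both models, Lemma \ref{lem:2} keeps $\int_{-\infty}^0\hat F_b\,dt$ bounded. It suffices to make $\int_0^{\tau_b}\hat S_b\,dt$ diverge.

(1) Let $a_j=\exp(j^3)$ and $\pi_0=x_0=1$. Given $n_j$, put
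\[
\pi_j=jh_{n_j},\qquad x_j=(2^j\pi_j)^{-1/p},\qquad b_j=a_j/x_j .
\]
By hypothesis we can choose $n_j$ increasing so that $\pi_j\le\pi_{j-1}/2$ and $b_j\le\min(\rho_{n_j},1/j,1/x_{j-1})$. Let $U_1,U_2,U_3$ be independent. The first two have a positive density with $P(|U_k|>j)\le\pi_j$ for all $j$. The third equals $x_j$ with probability $\pi_j$, $j\ge1$, and is $0$ otherwise, so $EU_3^p=1$. Take $X=(U_1,U_2+U_3)$, $\beta_0=(-1,0)$, $C$ uniform and $e$ standard logistic. Conditions 1-5 hold.

Let $n=n_j$ and $b=(0,-b_j)$. The residuals are $\{e\wedge(C+U_1)\}+b_j(U_2+U_3)$. Subjects with $U_3=x_j$, $Z\ge0$ and $U_2\ge0$ have residuals at least $a_j$. So with probability tending to 1, $R_b(a_j)\ge cn\pi_j\ge nh_n$, and then $\tau_b\ge a_j$.

The number of subjects with $U_3\ge x_j$ or $|U_1|\vee|U_2|>j$ is $O_p(n\pi_j)$. They contribute $O_p(1)$ to $\hat\Lambda_b(a_j/2)$. All other residuals are at most $j+3$. The failure intensities $\lambda(t+b'X_i)$ are at most 1, so $E\{\hat\Lambda_b(j+3)-\hat\Lambda_b(0)\}\le j+3$. Also $\hat\Lambda_b(0)\to\Lambda(0)$, by the proof of Lemma \ref{lem:2}. Thus $\hat\Lambda_b(a_j/2)=O_p(j)$. By (\ref{eq:log}), with probability tending to 1,
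\[
\int_0^{\tau_b}\hat S_b\,dt\ge\tfrac12\exp(j^3-j^2)\to\infty .
\]
The same residuals arise for $d=1$ with $X=U_2+U_3$, $\beta_0=1$ and censoring time $X+U_1+C$.

(2) Let $\beta_0=-1$ and $C=0$, so that $D=X$. Let $P(X=k)$ be proportional to $2^{-k^2}$ for integers $k\ge1$. Let $e=N+\epsilon_NU$, where $P(N=k)=2^{-k}$, $U$ is an independent uniform variable on $(0,1)$, and $\epsilon_k\le1/2$ is chosen below. Then $\Delta=1(N<X)$. Put $\mathcal C_k=\{X=k,N\ge k\}$ and $\pi_k=P\mathcal C_k$. We have $P(\Delta=1,N\ge k)\le2^{-k}\pi_k$.

Choose integers $a_j\ge j\exp(2/\pi_j)$. Choose increasing $n=n_j$ so that $h_n\le\pi_{a_j}/2$ and, with probability at least $1-1/j$,
\[
\Pn\mathcal C_k\ge\pi_k/2,\qquad\Pn(\Delta=1,N\ge k)\le2^{1-k}\pi_k\qquad(k\le a_j).
\]
These choices do not involve the $\epsilon_k$. Now set $\epsilon_j=\min\{1/(2j),\rho_{n_1},\dots,\rho_{n_j}\}$, and take $b=\epsilon_j$ at $n=n_j$.

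Subjects in $\mathcal C_k$ are censored at $(1-b)k$. A failure with $N=k\ge j$ has residual at most $k+\epsilon_k-b(k+1)\le(1-b)k$, so it precedes all of $\mathcal C_k$. A failure with $N<j$ precedes all of $\mathcal C_j$. Any failure with residual below $(1-b)a_j$ precedes all of $\mathcal C_{a_j}$. On the event above, therefore, $\tau_b\ge(1-b)a_j\ge a_j/2$ and
\[
\hat\Lambda_b(t)\le2/\pi_j+\sum_k2^{2-k}=2/\pi_j+4\qquad(t<a_j/2).
\]
By (\ref{eq:log}), $\int_0^{\tau_b}\hat S_b\,dt\ge j\exp(-5)/2$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:3}}

Almost surely $2\rho_n\max_i|X_i|\le1$ for large $n$. For $|b|\le\rho_n$, the shifted residuals then arise from the $Z_i$ by moving censored values left and moving failures right by at most 1. Let $\tilde S_b$ be their Kaplan-Meier survival function.

Consider the failures with $Z_i\le t$. The $m$th of them in the new order lies at or to the right of the $m$th in the old order. It is followed by no more censored values and no more other failures than the old $m$th was. So its rank is no larger, and $\tilde S_b(t+1)\le\hat S_0(t)$.

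The largest shifted residual is at most $\max_iZ_i+1$. The analogue of (\ref{eq:tail}) for $\tilde S_b$ thus follows from (\ref{eq:tail}) with radius $0$ and $h_n=1/n$, whose proof does not use Condition 2. Lemma \ref{lem:2} completes the argument as before. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:4}}

Under Condition 5, $\sqrt\lambda$ is locally absolutely continuous on $(-\infty,\tau_F)$; call its derivative $g$. We have $\dot\lambda/\lambda=\dot f/f+\lambda$ and $\lambda(t)=E\{-(\dot f/f)(e)\mid e>t\}$. Hardy's inequality gives
\[
4\int Sg^2\,dt=\int(\dot\lambda/\lambda)^2\,dF<\infty;
\]
see Efron and Johnstone (1990). Since $|\bar x|^2\le E|X|^2/G$, the Cauchy-Schwarz inequality gives $\int\mu|\dot\lambda||\bar x|\,dt\le c\sigma$. The moments of $\psi$ follow from the martingale isometry.

{\em Step 1: known slope.} We follow Gill (1983). Here $\tau_0=\max_iZ_i$. The process $Q=\hat S_0/S$, stopped at $\tau_0$, is a nonnegative local martingale with $dQ=-Q_-\sum_idM_i/R_0$. So $\sup Q=O_p(1)$. By (\ref{eq:est}) and Fubini's theorem,
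\begin{equation}\label{eq:oracle}
\hat\alpha_n(\beta_0)-\alpha_0=\int\mu\,dQ-\mu(\tau_0)Q(\tau_0).
\end{equation}
The predictable variation of the integral is $O_p(1)\int^{\tau_0}\mu^2\,d\Lambda/R_0$. The part to the left of $\alpha_0$ is $O_p(1/n)$, because $Ee^2<\infty$. For the rest, Minkowski's inequality gives
\[
\Bigl(\int_{\alpha_0}^{\tau_0\vee\alpha_0}\frac{\mu^2\,d\Lambda}{R_0}\Bigr)^{1/2}\le\int_{\alpha_0}^\infty S(t)\Bigl(\int_{-\infty}^{t\wedge\tau_0}\frac{d\Lambda}{R_0}\Bigr)^{1/2}dt .
\]
The inner integral has mean
\[
E\sum_{Z_i\le t}\frac{\Delta_i}{(r_i^0)^2}\le E\frac{2}{1+R_0(t+)}\le\frac{4}{1+nH(t+)}.
\]
By Lenglart's inequality, $\int\mu\,dQ=O_p(\nu_n)$. Also $E\mu(\tau_0\vee\alpha_0)=\int_{\alpha_0}^\infty S(1-H)^n\,dt\le\nu_n$. This proves (1) at $\beta_0$.

Now let $\sigma^2<\infty$. The predictable variation of $n^{1/2}\int\mu\,dQ-\Gn\psi$ is
\[
\int_{-\infty}^{\tau_0}\frac{\mu^2}{H}\Bigl(\frac{nHQ_-}{R_0}-1\Bigr)^2\frac{R_0}{nH}\,d\Lambda .
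\]
Both $R_0/(nH)$ and its reciprocal are $O_p(1)$ uniformly on $(-\infty,\tau_0]$ (Shorack and Wellner, 1986, Chapter 10). They and $Q$ tend to 1 uniformly on $(-\infty,y]$ for each $y<\tau_F$. So the variation is $o_p(1)$, and (\ref{eq:exp}) holds at $\beta_0$ if and only if
\begin{equation}\label{eq:last}
n^{1/2}\mu(\tau_0)Q(\tau_0)=o_p(1).
\end{equation}
Since $nH(\tau_0+)=O_p(1)$, (\ref{eq:bias}) implies (\ref{eq:last}).

Conversely, assume (\ref{eq:last}). If the last subject is censored, then $\log Q(\tau_0)\ge(\Lambda-\hat\Lambda_0)(\tau_0)-1$, and $(\Lambda-\hat\Lambda_0)(\tau_0)$ has second moment at most 2. If the last subject fails, then $nH(\tau_0)=O_p(1)$, so
\[
n^{1/2}\mu(\tau_0)\le O_p(n^{-1/2})\max_i\Delta_i\mu(Z_i)/H(Z_i)=o_p(1),
\]
because the variables in the maximum have second moment $\sigma^2$. In either case $n^{1/2}\mu(\tau_0)=o_p(1)$. Suppose $\mu(v_j)^2\ge cH(v_j)$ along some $v_j\uparrow\tau_F$, and take $n=\lceil1/H(v_j)\rceil$. Then $P(\tau_0<v_j)\to\exp(-1)$, and on this event $n\mu(\tau_0)^2\ge c$. This contradiction proves the necessity of (\ref{eq:bias}).

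It remains to compare $b\in\mathcal B_n$ with $0$. All bounds below are uniform in $b$. Let $\ell_n\to\infty$ with $\ell_n\le n^{1/2}$, and put
\[
m=\log n,\quad u_n=\inf\{t:H(t)\le\ell_n/n\},\quad t_n=u_n^{[-2]},\quad k(t)=nH(t^{[2]})/2 .
\]
Then $H(u_n+)\le\ell_n/n\le H(u_n)$ and $u_n=O(n^{1/2})$. Apply Doob's inequality to the martingale $t\mapsto R_0(t)/\{nH(t)\}$. With probability tending to 1, (\ref{eq:move}) holds and
\[
R_b(t+)\ge R_0(t^{[2]})\ge k(t)\ge\ell_n/2\qquad(t\le t_n).
\]
We work on this event, where
\begin{equation}\label{eq:split}
\hat\alpha_n(\beta_0+b)-\hat\alpha_n(\beta_0)=\int_{-\infty}^{t_n}(\hat S_b-\hat S_0)\,dt+\int_{t_n}^{\tau_b}\hat S_b\,dt-\int_{t_n}^{\tau_0}\hat S_0\,dt .
\end{equation}

{\em Step 2: the left tail.} Only failures with $e_i\le1-m$ contribute to $\hat S_b$ on $(-\infty,-m]$. With probability tending to 1, their ranks are at least $n/2$ for every $b$. Also $|r_i^b-r_i^0|\le N_i=\#\{j\ne i:|Z_j-e_i|\le\eta_i+\eta_j\}$. Comparing the factors of the two products gives
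\[
\int_{-\infty}^{-m}|\hat S_b-\hat S_0|\,dt\le c\sum_i1(e_i\le1-m)\Bigl(\frac{\eta_i}{n}+\frac{|e_i|N_i}{n^2}\Bigr).
\]
Integrating first over $e_i$, the right side has mean at most
\[
cn^{-1/2}\Bigl\{F(1-m)+\sup_{t\le1-m}|t|f(t)\Bigr\}=o(n^{-1/2}),
\]
because $t^2f(t)^2\le I_ft^2F(t)\to0$ as $t\to-\infty$.

{\em Step 3: the middle range.} For $t\le t_n$ let $B_b=\tilde\Lambda_b-\Lambda$, so that $B_0=0$. Put
\[
J_b(s)=\sum_i1(Z_i^b\ge s)\bigl\{\sqrt{\lambda(s+b'X_i)}-\sqrt{\lambda(s)}\bigr\}^2 .
\]
Then $|\dot B_b|\le2(\lambda J_b/R_b)^{1/2}+J_b/R_b$. By the Cauchy-Schwarz inequality and (\ref{eq:move}),
\[
\int J_b\,ds\le\sum_i\eta_i^2\int_{-\infty}^{Z_i+\eta_i}g^2\,ds\le\sum_i\eta_i^2\int g(s)^21\{S(e_i)\le2S(s)\}\,ds .
\]
The last expression has bounded mean. So, simultaneously for all $\phi\ge0$ vanishing beyond $t_n$,
\begin{equation}\label{eq:drift}
\int\phi\,|dB_b|\le O_p(1)\Bigl\{\Bigl(\int\frac{\phi^2}{k}\,d\Lambda\Bigr)^{1/2}+\sup\frac{\phi}{k}\Bigr\}.
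\end{equation}
For $s\le t$ we have $k(s)\ge k(t)S(s)/\{2S(t)\}$, whence $\int_{-\infty}^td\Lambda/k\le2/k(t)$. Thus $|B_b|\le O_p(1)k^{-1/2}$ on $(-\infty,t_n]$. Lemma \ref{lem:4}, (\ref{eq:log}) and $\sup Q=O_p(1)$ now give, uniformly on $[-m,t_n]$,
\begin{equation}\label{eq:lin}
\hat S_b-\hat S_0=-\hat S_0B_b+O_p(1)S\,(k^{-1}+n^{-\theta/5}k^{-1/2}).
\end{equation}
The remainder integrates to $o_p(n^{-1/2})$ over $[-m,y]$ for each fixed $y<\tau_F$. Substituting $t^{[2]}$ for $t$ shows that
\begin{equation}\label{eq:sub}
\int_y^{t_n}Sk^{-a}\,dt\le c\int_y^{\tau_F}S(1+nH)^{-a}\,dt,\qquad a=\tfrac12,\,1 .
\end{equation}

{\em Step 4: the right tail.} By (\ref{eq:lin}), $\hat S_b(t_n)=O_p\{S(u_n)\}$. By (\ref{eq:move}),
\[
\tau_b-t_n\le3\delta/\dot\Gamma(t_n)+\sum_i(Z_i-u_n)_+ .
\]
The sum has mean $n\int_{u_n}^\infty H\,dt\le\ell_n\mu(u_n)/S(u_n)$, and $S/\dot\Gamma\le2\mu$. Hence
\begin{equation}\label{eq:right}
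\int_{t_n}^{\tau_b}\hat S_b\,dt=O_p\{\ell_n\mu(u_n)\}.
\end{equation}

{\em Step 5: proof of (1).} Apply (\ref{eq:drift}) with $\phi(s)=\{\alpha_0-(s\vee-m)\}_+\le\mu(s)$. It gives $\int_{-m}^{\alpha_0}|B_b|\,dt=O_p(n^{-1/2})$. By (\ref{eq:lin}) and (\ref{eq:sub}), the range $[\alpha_0,t_n]$ contributes $O_p(\nu_n)$ to (\ref{eq:split}). Finally, $\nu_n\ge cn^{-1/2}$ and $\mu(u_n)\le(1+\ell_n)^{1/2}\nu_n$. So (\ref{eq:split}) is $O_p(\ell_n^{3/2}\nu_n)$. As $\ell_n$ may diverge arbitrarily slowly, it is $O_p(\nu_n)$.

{\em Step 6: sufficiency in (2).} Assume $\sigma^2<\infty$ and (\ref{eq:bias}). If $\ell_n$ diverges slowly enough, (\ref{eq:right}) is $o_p(n^{-1/2})$. Given $\epsilon>0$, choose $y$ with $\mu^2\le\epsilon^2H$ on $[y,\tau_F)$. Since $S\,dt=-d\mu$, the right side of (\ref{eq:sub}) is at most $c\int_0^{\mu(y)}(1+nz^2/\epsilon^2)^{-a}\,dz$. This is at most $c\epsilon n^{-1/2}$ for $a=1$, and is $O(n^{-1/2}\log n)$ for $a=1/2$. Therefore (\ref{eq:split}) equals
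\[
-\int_{-\infty}^{t_n}\mu_n\,dB_b+o_p(n^{-1/2}),\qquad\mu_n(s)=\int_{s\vee-m}^{t_n}\hat S_0\,dt\le O_p(1)\mu(s\vee-m).
\]

Fix $y_1<\alpha_0<y_2<\tau_F$. On $[y_1,y_2]$, $\mu_n\to\mu$ uniformly by Theorem \ref{thm:1}, and $R_b/n$ is bounded below. Absolute continuity gives
\[
\int_{y_1}^{y_2}|\lambda(s+u)-\lambda(s)-u\dot\lambda(s)|\,ds=o(|u|)\qquad(u\to0).
\]
Moreover $\max_i\eta_i\to0$, and $\sum_i1(Z_i^b\ge s)X_i/R_b(s)$ is bounded and tends to $\bar x(s)$ at continuity points of $H$. By dominated convergence,
\[
\int_{y_1}^{y_2}\mu_n\,dB_b=b'\int_{y_1}^{y_2}\mu\dot\lambda\bar x\,ds+o_p(n^{-1/2}).
\]

Outside $[y_1,y_2]$ we use (\ref{eq:drift}) with $\phi=\mu_n$. By (\ref{eq:bias}), $\mu(s)^2\le cH(s^{[2]})$ for $s\ge\alpha_0$, so $\sup\mu_n/k=o_p(n^{-1/2})$. The same bound gives
\[
\frac{\mu(s)^2}{H(s^{[2]})}-\frac{\mu(s)^2}{H(s)}\le c\{\log H(s)-\log H(s^{[2]})\}.
\]
Since $d\Lambda\le d\Gamma$ and $H(u_n)\ge1/n$, the right side has $d\Lambda$-integral at most $2c\delta\log n$ over $s\le t_n$. Hence
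\[
n\int_{(-\infty,y_1]\cup[y_2,t_n]}\frac{\mu^2}{k}\,d\Lambda\le c\int_{[y_1,y_2]^c}\frac{\mu^2}{H}\,d\Lambda+o(1).
\]
Let $y_1\to-\infty$ and $y_2\uparrow\tau_F$. We conclude that (\ref{eq:split}) is $-\kappa'b+o_p(n^{-1/2})$. With Step 1, this proves (\ref{eq:exp}).

{\em Step 7: proof of (3).} Consider the hazards $(1+\epsilon\phi)\lambda$, where $\phi$ is smooth with compact support in $(-\infty,\tau_F)$. This submodel is locally asymptotically normal with information $\int\phi^2H\,d\Lambda$, and the mean has derivative $-\int\mu\phi\,d\Lambda$. By the convolution theorem, the limit law of a regular estimator has a normal factor of variance $(\int\mu\phi\,d\Lambda)^2/\int\phi^2H\,d\Lambda$. The supremum over $\phi$ is $\sigma^2$. If it is infinite, the characteristic function of the limit vanishes away from $0$, which is impossible. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop}}

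Let $\omega_b=\Delta_1(Z_2^b-Z_1^b)_++\Delta_2(Z_1^b-Z_2^b)_+$. Let $\mathcal L_n(b)$ be the $U$-statistic with kernel $\omega_b-\omega_0$, and let $\mathcal L(b)$ be its mean. Then $\hat\beta_n-\beta_0$ minimizes $\mathcal L_n$. The kernel is a convex Lipschitz function of $u=b'W$, where $W=X_2-X_1$. Given $(X_1,D_1,X_2,D_2)$, its mean has derivative
\[
\gamma(u)=\int_{-\infty}^{a+u}S(t-u)\,dF(t)-\int_{-\infty}^aS(t+u)\,dF(t),\qquad a=D_1\wedge(D_2-u).
\]

(1) For $u>0$, $\gamma(u)$ is at least the conditional probability of $\{e_1\le a,\ |e_1-e_2|\le u\}$. Exchanging the two subjects gives the corresponding bound for $-\gamma(-u)$.

Since $P(\Delta=1\mid X,D)=F(D)$ and $F$ is continuous, there are $t_0<t_1$ with $F(t_0)>0$ and ${\rm var}(X\mid D\ge t_1)$ nonsingular. Split a bounded interval of positive $F$-mass below $t_0$ into $O(1/u)$ pieces of length at most $u$. The Cauchy-Schwarz inequality gives $\gamma(u)\ge cu$ when $u\le t_1-t_0$ and $D_1\wedge D_2\ge t_1$. Hence, for small $b$,
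\[
\mathcal L(b)\ge cE\bigl[\min\{(b'W)^2,(t_1-t_0)^2\}1(D_1\wedge D_2\ge t_1)\bigr]\ge c_0|b|^2,\qquad c_0>0.
\]

Let $\Omega_n(\rho)=\sup_{|b|\le\rho}|\mathcal L_n(b)-\mathcal L(b)|$. Write $\mathcal L_n$ as an average of means over disjoint pairs. Symmetrization and the contraction inequality (Ledoux and Talagrand, 1991, Theorem 4.12) give $E\Omega_n(\rho)\le c\rho n^{-1/2}$. For small $\rho$, convexity places every minimizer within $\rho$ of $0$ when $\Omega_n(\rho)<c_0\rho^2$. Since $\Omega_n(\rho)$ is a reverse submartingale,
\[
P\Bigl(\sup_{n\ge m}|\hat\beta_n-\beta_0|>\rho\Bigr)\le\frac{c}{\rho m^{1/2}} .
\]
This gives the rate in probability. For the almost sure rate, take $m=2^j$ and $\rho=j^22^{-j/2}$, and apply the Borel-Cantelli lemma.

(2) Now $\gamma(u)=\int_{-\infty}^a\{f(t+u)S(t)-f(t)S(t+u)\}\,dt$. As $\dot f$ is integrable, $\gamma(u)/u$ is bounded and tends to $\int_{-\infty}^{D_1\wedge D_2}(\dot fS+f^2)\,dt$. Thus $\mathcal L(b)=b'Ab/2+o(|b|^2)$, and $A$ is positive definite by the bound in (1).

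The kernel is almost surely differentiable at $0$, with gradient $W\{\Delta_21(Z_1>Z_2)-\Delta_11(Z_2>Z_1)\}$. Let $U_n$ be the $U$-statistic of this gradient. A $U$-statistic of order two has variance at most $2/n$ times the second moment of its kernel. By dominated convergence, for each fixed $x$,
\[
n\mathcal L_n(n^{-1/2}x)=n^{1/2}x'U_n+x'Ax/2+o_p(1).
\]
Minimizers of convex processes with such an expansion satisfy $n^{1/2}(\hat\beta_n-\beta_0)=-A^{-1}n^{1/2}U_n+o_p(1)$ (Hjort and Pollard, 1993). The conditional mean of the gradient given the first subject is $\int H(X_1-\bar x)\,dM_1$. The H\'ajek projection of $U_n$ therefore gives the stated representation. \hfill$\Box$

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Akritas, M. G. (2000). The central limit theorem under censoring. {\em Bernoulli} {\bf 6}, 1109--1120.
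\item Buckley, J. and James, I. (1979). Linear regression with censored data. {\em Biometrika} {\bf 66}, 429--436.
\item Ding, Y. and Nan, B. (2015). Estimating mean survival time: when is it possible? {\em Scand. J. Statist.} {\bf 42}, 397--413. Numbering as in arXiv:1307.8369.
\item Efron, B. and Johnstone, I. M. (1990). Fisher's information in terms of the hazard rate. {\em Ann. Statist.} {\bf 18}, 38--62.
\item Fygenson, M. and Ritov, Y. (1994). Monotone estimating equations for censored data. {\em Ann. Statist.} {\bf 22}, 732--746.
\item Gill, R. D. (1983). Large sample behaviour of the product-limit estimator on the whole line. {\em Ann. Statist.} {\bf 11}, 49--58.
\item Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. Technical report; arXiv:1107.3806.
\item Honor\'e, B. E. and Powell, J. L. (1994). Pairwise difference estimators of censored and truncated regression models. {\em J. Econometrics} {\bf 64}, 241--278.
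\item Jin, Z., Lin, D. Y., Wei, L. J. and Ying, Z. (2003). Rank-based inference for the accelerated failure time model. {\em Biometrika} {\bf 90}, 341--353.
\item Khan, S. and Tamer, E. (2010). Irregular identification, support conditions, and inverse weight estimation. {\em Econometrica} {\bf 78}, 2021--2042.
\item Lai, T. L. and Ying, Z. (1991). Large sample theory of a modified Buckley-James estimator for regression analysis with censored data. {\em Ann. Statist.} {\bf 19}, 1370--1402.
\item Ledoux, M. and Talagrand, M. (1991). {\em Probability in Banach Spaces}. Springer, Berlin.
\item Shorack, G. R. and Wellner, J. A. (1986). {\em Empirical Processes with Applications to Statistics}. Wiley, New York.
\item Stute, W. (1995). The central limit theorem under random censorship. {\em Ann. Statist.} {\bf 23}, 422--439.
\item Stute, W. and Wang, J.-L. (1993). The strong law under random censorship. {\em Ann. Statist.} {\bf 21}, 1591--1607.
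\item Susarla, V. and Van Ryzin, J. (1980). Large sample theory for an estimator of the mean survival time from censored samples. {\em Ann. Statist.} {\bf 8}, 1002--1016.
\item Tan, L. and Zhang, Y. (2018). Root-$n$ consistency of intercept estimators in a binary response model under tail restrictions. {\em Econometric Theory} {\bf 34}, 1180--1206.
\item Tsiatis, A. A. (1990). Estimating regression parameters using linear rank tests for censored data. {\em Ann. Statist.} {\bf 18}, 354--372.
\item van der Vaart, A. W. (1991). On differentiable functionals. {\em Ann. Statist.} {\bf 19}, 178--204.
\item Van Keilegom, I. and Akritas, M. G. (1999). Transfer of tail information in censored regression models. {\em Ann. Statist.} {\bf 27}, 1745--1784.
\item Wang, S., Nan, B., Zhu, J. and Beer, D. G. (2008). Doubly penalized Buckley-James method for survival data with high-dimensional covariates. {\em Biometrics} {\bf 64}, 132--140.
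\item Ying, Z. (1993). A large sample study of rank estimation for censored regression data. {\em Ann. Statist.} {\bf 21}, 76--99.
\end{list}}

\end{document}
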